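\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,bbm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\renewcommand{\labelenumi}{\textnormal{(\alph{enumi})}}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\id}{\textnormal{id}}
\newcommand{\kk}{\Bbbk}
\newcommand{\vecgw}{{\sf Vec}_G^\omega}
\newcommand{\unit}{\mathbbm{1}}
\newcommand{\Hom}{\textnormal{Hom}}
\newcommand{\iEnd}{\underline{\textnormal{End}}}

\begin{document}

\title[Morita classes in group-theoretical fusion categories]{Morita classes of algebras in group-theoretical fusion categories: a short proof}
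\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morales, M\"uller, Plavnik, Ros Camacho, Tabiri, and Walton (2020) proved that twisted Hecke algebras represent the Morita classes of indecomposable, separable algebras in a group-theoretical fusion category. We give a short proof of their theorem. It rests on two elementary facts: forgetting the $A$-actions on an algebra in ${}_A\C_A$ does not change its bimodules, and the free bimodule on an algebra $B$ is a matrix algebra over $B$ when $A$ is Frobenius. Hence the free and forgetful functors are mutually inverse on Morita classes, for every nonzero Frobenius algebra $A$ in a fusion category~$\C$.
\end{abstract}

\keywords{forgetful functor, Frobenius algebra, group-theoretical fusion category, Morita equivalence, separable algebra, twisted Hecke algebra}

\maketitle

\section{Introduction}

The aim of this note is to simplify the proof of the main theorem of \cite{MMPRTW}, which lists the indecomposable, separable algebras in a group-theoretical fusion category up to Morita equivalence. The ground field $\kk$ is algebraically closed and has characteristic~$0$.

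Fix a finite group $G$ and a normalized $3$-cocycle $\omega$ on $G$ with values in $\kk^\times$. By a {\it pair} $(L,\psi)$ we mean a subgroup $L$ of $G$ together with a normalized $2$-cochain $\psi$ on $L$ satisfying $d\psi=\omega|_{L^{\times 3}}$. Each pair yields a twisted group algebra $A(L,\psi)$ in the pointed fusion category $\vecgw$. Our starting point, as in \cite{MMPRTW}, is the following result of V.~Ostrik and S.~Natale; see Definition~\ref{def:conj} for conjugacy of pairs.

\begin{theorem}[\cite{OstrikIMRN, Natale}] \label{thm:pointed-intro}
The algebras $A(L,\psi)$, one for each conjugacy class of pairs, represent the Morita classes of indecomposable, separable algebras in $\vecgw$. \qed
\end{theorem}

Now fix a pair $(K,\beta)$ and put $A=A(K,\beta)$. The $A$-bimodules in $\vecgw$ form the {\it group-theoretical fusion category} $\C(G,\omega,K,\beta)$ of \cite[Section~8.8]{ENO}. For an algebra $B$ in $\vecgw$, the free bimodule $\Phi(B)=A\otimes B\otimes A$ is an algebra in this category [Definition~\ref{def:PhiU}]. Taking $B=A(L,\psi)$ gives the {\it twisted Hecke algebra} $A^{K,\beta}(L,\psi)$. The result that we reprove is \cite[Theorems~1.7 and~7.4]{MMPRTW}.

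\begin{theorem}[Theorem~\ref{thm:main}] \label{thm:main-intro}
The algebras $A^{K,\beta}(L,\psi)$, one for each conjugacy class of pairs, represent the Morita classes of indecomposable, separable algebras in $\C(G,\omega,K,\beta)$. Their categories of modules represent the equivalence classes of indecomposable $\C(G,\omega,K,\beta)$-module categories. \qed
\end{theorem}

We pass from Theorem~\ref{thm:pointed-intro} to Theorem~\ref{thm:main-intro} by writing down the inverse of $\Phi$ on Morita classes. It is the forgetful functor $U$.

\begin{theorem}[Theorem~\ref{thm:inverse}] \label{thm:inverse-intro}
Let $A$ be a nonzero Frobenius algebra in a fusion category $\C$. Then $\Phi$ and $U$ induce mutually inverse bijections between the Morita classes of algebras in $\C$ and those in ${}_A\C_A$. \qed
\end{theorem}

Let us compare this with earlier work. For $A$ connected and special, \cite[Theorem~4.9]{MMPRTW} says that $\Phi$ is well defined and injective on Morita classes. The proof there develops a criterion for a monoidal functor to preserve Morita equivalence, builds a second category of bimodules ${}_E({}_A\C_A)_E$, and applies the criterion to four functors. Separability and indecomposability of $A^{K,\beta}(L,\psi)$ are then derived from cocycle formulas and from a description of the simple bimodules. Finally, the list is shown to be complete by a count, based on M.~M\"uger's bijection between module categories over $\C$ and over ${}_A\C_A$ \cite{Muger}. One could instead compute internal Ends in the module categories of \cite[Theorem~3.1]{OstrikIMRN}, but that theorem rests on the same bijection, and so on the double dual theorem for fusion categories.

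None of these steps is needed below. They are replaced by two lemmas and a short proposition, all proved from the definitions. The ideas in the two lemmas are known. Lemma~\ref{lem:forget} is the categorical form of the classical description of $A$-rings and their modules. It underlies the idempotence of the bimodule construction for bicategories; see \cite{CKW}, and \cite[Section~4.1]{CR} for separable Frobenius algebras. Related statements on inclusions of connected separable algebras appear in \cite[Appendix~E]{GSY}. Lemma~\ref{lem:matrix} is the Morita equivalence of a ring with a matrix ring, and its bimodules are those of \cite[Proposition~2.21]{MMPRTW}; compare also \cite[Proposition~4.10]{KR}. Our contribution is the observation that these two facts suffice. No result of \cite{MMPRTW} is assumed. The Frobenius structures on $\Phi$ and on $A^{K,\beta}(L,\psi)$ are separate results of that paper, which we neither use nor reprove.

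\medskip

Section~\ref{sec:prelim} fixes conventions and states the standard facts that we quote. Theorem~\ref{thm:inverse-intro} is proved in Section~\ref{sec:Morita}. Twisted group algebras are treated in Section~\ref{sec:pointed}, and Theorem~\ref{thm:main-intro} is deduced in Section~\ref{sec:gt}. For completeness, the appendix contains a direct proof of Theorem~\ref{thm:pointed-intro}, which is quoted without proof in \cite{MMPRTW}.


\section{Preliminaries on algebras and module categories} \label{sec:prelim}

Our general reference is \cite[Chapter~7]{EGNO}. Let $\C$ be a fusion category. In this section and the next we suppress associativity and unit constraints, and write $XY$ for the object $X\otimes Y$. Module categories are left module categories and, as in \cite{MMPRTW}, are semisimple by convention.

\subsection{Bimodules and Morita equivalence}
Let $\E$ be either a fusion category or the category ${}_A\C_A$ of bimodules over an algebra $A$ in $\C$. In both cases $\E$ is abelian and its tensor product is right exact. For algebras $(R,m_R,u_R)$ and $(S,m_S,u_S)$ in~$\E$, we write $\E_S$ and ${}_R\E_S$ for the categories of right $S$-modules and of $(R,S)$-bimodules, and $\lambda^R_M$, $\rho^S_M$ for the actions on a bimodule $M$. Kernels and cokernels in these categories are computed in $\E$. A morphism $f$ out of $MN$ is {\it $S$-balanced} if $f(\rho^S_M\otimes\id)=f(\id\otimes\lambda^S_N)$. The universal such morphism is the projection $\pi\colon MN\to M\otimes_S N$.

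\begin{definition}[$\sim$] Let $R$ and $S$ be algebras in $\E$.
\begin{enumerate}
\item $R$ and $S$ are {\it Morita equivalent}, written $R\sim S$, if there are $P\in{}_R\E_S$ and $Q\in{}_S\E_R$ with $P\otimes_SQ\cong R$ and $Q\otimes_RP\cong S$ as bimodules.
\item $R$ is {\it indecomposable} if it is nonzero and not a direct sum of two nonzero algebras; equivalently, if $R$ is an indecomposable object of ${}_R\E_R$.
\item $R$ is {\it separable} if the epimorphism $m_R$ splits in ${}_R\E_R$.
\end{enumerate}
\end{definition}

The following standard facts translate between algebras and module categories over one fixed fusion category.

\begin{proposition} \label{prop:standard}
Let $R$ and $S$ be algebras in a fusion category $\E$.
\begin{enumerate}
\item \textnormal{\cite[Proposition~7.11.1]{EGNO}, \cite[Remark~6]{OstrikTG}} We have $R\sim S$ if and only if there is an $\E$-module equivalence $\E_R\simeq\E_S$.
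\item \textnormal{\cite[Proposition~2(i), Remark~5]{OstrikTG}} If $R$ is separable, then $\E_R$ is semisimple. If $\E_R$ is semisimple, then it is an indecomposable module category exactly when $R$ is an indecomposable algebra.
\item \textnormal{\cite[Theorem~1 and its proof]{OstrikTG}} If $M$ is a nonzero object of an indecomposable $\E$-module category $\M$, then $\M\simeq\E_{\iEnd(M)}$. Here, $\iEnd(M)$ is the algebra that represents the functor $X\mapsto\Hom_\M(X\otimes M,M)$. \qed
\end{enumerate}
\end{proposition}

\subsection{Frobenius algebras}
A {\it Frobenius algebra} in $\C$ is an algebra $A$ with a coalgebra structure $(\Delta,\varepsilon)$ such that $\Delta$ is an $A$-bimodule map. The morphisms $p=\varepsilon m_A\colon AA\to\unit$ and $q=\Delta u_A\colon\unit\to AA$ then satisfy
\begin{equation} \label{eq:Frob}
p(m_A\otimes\id)=p(\id\otimes m_A),\qquad (p\otimes\id)(\id\otimes q)=\id_A=(\id\otimes p)(q\otimes\id).
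\end{equation}
The last two equalities are the {\it snake equations}. Conversely, any $p$ and $q$ satisfying \eqref{eq:Frob} arise in this way from a Frobenius structure on the algebra $A$ \cite{FS}.


\section{Morita classes of algebras in a category of bimodules} \label{sec:Morita}

In this section, $A$ is a nonzero Frobenius algebra in $\C$, and $\D$ is the monoidal category $({}_A\C_A,\otimes_A,A)$. Since $u_A\neq0$ and $\C$ is semisimple, the simple object $\unit$ is a direct summand of $A$ in $\C$.

\begin{definition}[$U(R)$, $\Phi(B)$] \label{def:PhiU}
For an algebra $R$ in $\D$, let $U(R)$ be the object $R$ of $\C$ with multiplication $m_R\,\pi\colon RR\to R$ and unit $u_R\,u_A\colon\unit\to R$.

For an algebra $B$ in $\C$, let $\Phi(B)$ be the bimodule $ABA$, with $A$ acting on the outer factors. Its multiplication is induced by
\[
ABA\,ABA\xrightarrow{\ \id\otimes p\otimes\id\ }ABBA\xrightarrow{\ \id\otimes m_B\otimes\id\ }ABA,
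\]
and its unit is $u_{\Phi(B)}=(\id\otimes u_B\otimes\id)\Delta\colon A\to ABA$.
\end{definition}

These are the structure maps that $\Phi(B)$ receives from the functor of \cite[Theorem~3.2]{MMPRTW}. The algebra axioms are checked in the course of the next two proofs.

\begin{lemma} \label{lem:forget}
Let $R$ and $S$ be algebras in $\D$. Then $U(R)$ and $U(S)$ are algebras in~$\C$, and forgetting the $A$-actions is an isomorphism of categories
\[
{}_R\D_S\;\cong\;{}_{U(R)}\C_{U(S)}.
\]
These isomorphisms preserve regular bimodules and relative tensor products. In particular, $R\sim S$ in $\D$ if and only if $U(R)\sim U(S)$ in $\C$.
\end{lemma}

\begin{proof}
A morphism out of $M\otimes_AN$ in $\D$ is the same as an $A$-balanced $A$-bimodule map out of $MN$. View all multiplications and actions in $\D$ in this way. As the projections $\pi$ are epic, the associativity axioms in $\D$ become the corresponding axioms in $\C$. The unit axioms for $M\in{}_R\D_S$ become
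\begin{equation} \label{eq:unit}
\lambda^A_M=\lambda^R_M(u_R\otimes\id_M),\qquad \rho^A_M=\rho^S_M(\id_M\otimes u_S),
\end{equation}
and precomposing these with $u_A$ gives the unit axioms in $\C$. The case $M=R=S$ shows that $U(R)$ is an algebra and, since $u_R$ is $A$-linear, that $u_R\colon A\to U(R)$ is an algebra map. The general case shows that $M$ is a $(U(R),U(S))$-bimodule, and that this structure determines the $A$-actions.

Conversely, given $M\in{}_{U(R)}\C_{U(S)}$, define $A$-actions by \eqref{eq:unit}. They make $M$ an $A$-bimodule because $u_R$ and $u_S$ are algebra maps. Consider the axioms
\[
\rho^S_M(\rho^S_M\otimes\id_S)=\rho^S_M(\id_M\otimes m_{U(S)}),\qquad
\rho^S_M(\lambda^R_M\otimes\id_S)=\lambda^R_M(\id_R\otimes\rho^S_M).
\]
Precompose the first with $u_S$ in either copy of $S$, and the second with $u_R$. By \eqref{eq:unit} for $M$ and for $S$, the three resulting identities say that $\rho^S_M$ is $A$-balanced, right $A$-linear, and left $A$-linear. By symmetry the same holds for $\lambda^R_M$. So $M\in{}_R\D_S$, and we have a bijection on objects. We also have one on morphisms, since by \eqref{eq:unit} a map commuting with the actions of $R$ and $S$ commutes with those of $A$.

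Lastly, let $M$ be a right and $N$ a left $S$-module in $\D$. As cokernels in $\D$ are computed in $\C$, the map $MN\to M\otimes_AN\to M\otimes_SN$ is universal among morphisms in $\C$ that are both $A$-balanced and $U(S)$-balanced. By \eqref{eq:unit}, the second condition implies the first. Thus $M\otimes_SN$ and $M\otimes_{U(S)}N$ are the same quotient of $MN$, and they inherit the same outer actions.
\end{proof}

\begin{lemma} \label{lem:matrix}
Let $B$ be an algebra in $\C$. Then $\Phi(B)$ is an algebra in $\D$, and $U\Phi(B)\sim B$ in $\C$.
\end{lemma}

\begin{proof}
Put $(A_0,p_0,q_0)=(\unit,\id_\unit,\id_\unit)$ and $(A_1,p_1,q_1)=(A,p,q)$. For $i,j,k\in\{0,1\}$, set $B_{ij}=A_iBA_j$ and
\begin{align*}
m_{ijk}&=(\id\otimes m_B\otimes\id)(\id\otimes p_j\otimes\id)\colon B_{ij}B_{jk}\to B_{ik},\\
u_i&=(\id\otimes u_B\otimes\id)\,q_i\colon\unit\to B_{ii}.
\end{align*}
These products are associative: on $B_{ij}B_{jk}B_{kl}$, either bracketing applies $p_j$ and $p_k$ and multiplies the three copies of $B$. By the snake equations, the $u_i$ are left and right units for them. Hence $B_{00}=B$ and $T:=B_{11}$ are algebras in $\C$, we have bimodules $P:=B_{10}\in{}_T\C_B$ and $Q:=B_{01}\in{}_B\C_T$, and $m_{101}$ and $m_{010}$ induce bimodule maps
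\[
\tau\colon P\otimes_BQ\to T,\qquad \mu\colon Q\otimes_TP\to B.
\]

Tensoring with $A$ is exact, so it commutes with relative tensor products. Therefore $\tau$ is the canonical isomorphism $A(B\otimes_BB)A\to ABA$. Likewise, since $AQ=T$ and $\id_A\otimes m_{01k}=m_{11k}$, the map $\id_A\otimes\mu$ is the canonical isomorphism $T\otimes_TP\to P$. As $\unit$ is a direct summand of $A$, the map $\mu$ is a direct summand of $\id_A\otimes\mu$, and so it is invertible too. Thus $T\sim B$.

It remains to see that $\Phi(B)$ is an algebra with $U\Phi(B)=T$. The product $m_{111}$ is $A$-balanced because $p$ is, and it is an $A$-bimodule map because it leaves the outer factors untouched. So it induces an associative product in $\D$. The morphism $u_{\Phi(B)}$ is an $A$-bimodule map because $\Delta$ is, and $u_{\Phi(B)}u_A=u_1$. Left $A$-linearity of $u_{\Phi(B)}$ and of $m_{111}$ now gives
\[
m_{111}(u_{\Phi(B)}\otimes\id_T)=\lambda^A_T\big(\id_A\otimes m_{111}(u_1\otimes\id_T)\big)=\lambda^A_T.
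\]
This is the left unit axiom in $\D$, and the right one is symmetric.
\end{proof}

\begin{theorem} \label{thm:inverse}
For algebras $B$ in $\C$ and $R$ in $\D$, we have
\[
\Phi(B)\sim R\ \text{ in }\D\quad\Longleftrightarrow\quad B\sim U(R)\ \text{ in }\C.
\]
Consequently, $\Phi$ and $U$ induce mutually inverse bijections on Morita classes.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:forget}, $\Phi(B)\sim R$ if and only if $U\Phi(B)\sim U(R)$. By Lemma~\ref{lem:matrix}, $U\Phi(B)\sim B$. This proves the equivalence. Taking $R=\Phi(B')$ shows that $\Phi(B)\sim\Phi(B')$ if and only if $B\sim B'$, and taking $B=U(R)$ shows that $\Phi U(R)\sim R$.
\end{proof}

The properties that we need are read off from the categories of bimodules.

\begin{proposition} \label{prop:props}
Let $B$ be an algebra in $\C$, and let $R$ be an algebra in $\D$.
\begin{enumerate}
\item If $B$ is indecomposable and separable, then so is $\Phi(B)$.
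\item If $R$ is indecomposable and $\D_R$ is semisimple, then $U(R)$ is indecomposable and $\C_{U(R)}$ is semisimple.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\C$ is semisimple, free modules and free bimodules in $\C$ are projective.

(a) In the notation of Lemma~\ref{lem:matrix}, the functor $P\otimes_B-\otimes_BQ$ is an equivalence ${}_B\C_B\simeq{}_T\C_T\cong{}_{\Phi(B)}\D_{\Phi(B)}$ that takes $B$ to $\Phi(B)$. So $\Phi(B)$ is indecomposable. As $B$ is a summand of $BB$ in ${}_B\C_B$, each bimodule $M\cong B\otimes_BM\otimes_BB$ is a summand of the free bimodule $BMB$, and hence is projective. So every epimorphism splits in ${}_B\C_B$, and therefore in ${}_{\Phi(B)}\D_{\Phi(B)}$. In particular, $m_{\Phi(B)}$ splits.

(b) Lemma~\ref{lem:forget} identifies ${}_R\D_R$ with ${}_{U(R)}\C_{U(R)}$, so $U(R)$ is indecomposable. Applied to the unit algebra $A$ of $\D$ and to $R$, it also gives $\D_R\cong{}_A\C_{U(R)}$. For $N\in\C_{U(R)}$, the epimorphism $\id_A\otimes\rho_N\colon ANR\to AN$ lies in this semisimple category, so it splits. Thus, in $\C_{U(R)}$, the module $N$ is a summand of $AN$, which is a summand of the free module $ANR$. So every object of the finite length category $\C_{U(R)}$ is projective, and this category is semisimple.
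\end{proof}


\section{Twisted group algebras in pointed fusion categories} \label{sec:pointed}

Let $\vecgw$ be the category of finite-dimensional $G$-graded vector spaces, with simple objects $\delta_g$. As in \cite{MMPRTW, Natale}, its associativity constraint $(\delta_f\otimes\delta_g)\otimes\delta_h\to\delta_f\otimes(\delta_g\otimes\delta_h)$ is the scalar $\omega(f,g,h)^{-1}$. So each associativity axiom for an algebra or a bimodule reads
\begin{equation} \label{eq:assoc}
r(st)=\omega(f,g,h)\,(rs)t\qquad\text{for $r,s,t$ homogeneous of degrees $f,g,h$.}
\end{equation}
For a pair $(L,\psi)$, the {\it twisted group algebra} $A(L,\psi)$ has a basis $\{b_g\}_{g\in L}$, with $b_g$ of degree $g$ and $b_gb_h=\psi(g,h)\,b_{gh}$. For this product, \eqref{eq:assoc} is the condition $d\psi=\omega|_{L^{\times3}}$. We use the Frobenius structure of \cite[Proposition~5.7]{MMPRTW}, and include the verification.

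\begin{lemma} \label{lem:ALpsi}
The algebra $A(L,\psi)$ is Frobenius, separable, and indecomposable.
\end{lemma}

\begin{proof}
Let $p(a\otimes a')$ be $|L|$ times the coefficient of $b_e$ in $aa'$, and let
\[
q(1)=|L|^{-1}\textstyle\sum_{g\in L}\psi(g,g^{-1})^{-1}\,b_g\otimes b_{g^{-1}}.
\]
The first equation of \eqref{eq:Frob} holds by associativity. Evaluated on $b_g$, each snake equation reads $\psi(g^{-1},g)=\omega(g,g^{-1},g)\,\psi(g,g^{-1})$, which is $d\psi=\omega$ at $(g,g^{-1},g)$. So $A(L,\psi)$ is Frobenius. The bimodule endomorphism $m\Delta$ satisfies $m\Delta u=mq=u$, so it is the identity, and $A(L,\psi)$ is separable. It is indecomposable because its component of degree $e$ is one-dimensional.
\end{proof}

\begin{definition}[${}^xh$, $\psi^x$, $\Omega_x$] \label{def:conj}
For $x\in G$, put ${}^xh=xhx^{-1}$ and
\[
\psi^x(h,k)=\psi({}^xh,{}^xk),\qquad
\Omega_x(h,k)=\frac{\omega({}^xh,{}^xk,x)\;\omega(x,h,k)}{\omega({}^xh,x,k)}.
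\]
Following \cite{Natale}, call two pairs $(L,\psi)$ and $(L',\psi')$ {\it conjugate} if, for some $x\in G$, we have $L={}^xL'$ and the $2$-cochain $\psi'^{-1}\,\psi^x\,\Omega_x$ on $L'$ is a coboundary.
\end{definition}

Here is Theorem~\ref{thm:pointed-intro} in the form that we use; see also the appendix.

\begin{theorem}[{\cite[Example~2.1]{OstrikIMRN}, \cite[Theorem~1.1]{Natale}}] \label{thm:pointed}
Let $\C=\vecgw$.
\begin{enumerate}
\item Each indecomposable $\C$-module category is equivalent to some $\C_{A(L,\psi)}$.
\item $A(L,\psi)\sim A(L',\psi')$ if and only if $(L,\psi)$ and $(L',\psi')$ are conjugate. \qed
\end{enumerate}
\end{theorem}


\section{Twisted Hecke algebras in group-theoretical fusion categories} \label{sec:gt}

By Lemma~\ref{lem:ALpsi}, we may apply Section~\ref{sec:Morita} to $\C=\vecgw$ and $A=A(K,\beta)$. Then $\D$ is the fusion category $\C(G,\omega,K,\beta)$ \cite[Section~8.8]{ENO}.

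\begin{definition}[$A^{K,\beta}(L,\psi)$, $\M^{K,\beta}(L,\psi)$]
The {\it twisted Hecke algebra} of a pair $(L,\psi)$ is $A^{K,\beta}(L,\psi)=\Phi(A(L,\psi))$ \cite[Definition~6.3]{MMPRTW}. Its category of right modules in $\D$ is denoted by $\M^{K,\beta}(L,\psi)$.
\end{definition}

In the explicit formulas of \cite[Theorem~6.4(a)]{MMPRTW}, the multiplication and unit are rescaled by $|K|^{-1}$ and $|K|$, respectively. This gives an isomorphic algebra, via $|K|\cdot\id$.

\begin{theorem} \label{thm:main}
The following statements hold in $\D=\C(G,\omega,K,\beta)$.
\begin{enumerate}
\item Each $A^{K,\beta}(L,\psi)$ is an indecomposable, separable algebra, and each $\M^{K,\beta}(L,\psi)$ is an indecomposable $\D$-module category.
\item We have $A^{K,\beta}(L,\psi)\sim A^{K,\beta}(L',\psi')$, or equivalently $\M^{K,\beta}(L,\psi)\simeq\M^{K,\beta}(L',\psi')$ as $\D$-module categories, if and only if $(L,\psi)$ and $(L',\psi')$ are conjugate.
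\item Each indecomposable, separable algebra in $\D$ is Morita equivalent to some $A^{K,\beta}(L,\psi)$, and each indecomposable $\D$-module category is equivalent to some $\M^{K,\beta}(L,\psi)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Combine Lemma~\ref{lem:ALpsi} with Propositions~\ref{prop:props}(a) and~\ref{prop:standard}(b).

(b) The two formulations agree by Proposition~\ref{prop:standard}(a). By Theorem~\ref{thm:inverse}, they hold if and only if $A(L,\psi)\sim A(L',\psi')$. Now apply Theorem~\ref{thm:pointed}(b).

(c) By Proposition~\ref{prop:standard}, for both claims it suffices to show that an indecomposable algebra $R$ in $\D$, with $\D_R$ semisimple, is Morita equivalent to a twisted Hecke algebra. By Propositions~\ref{prop:props}(b) and~\ref{prop:standard}(b), $\C_{U(R)}$ is an indecomposable $\C$-module category. So $A(L,\psi)\sim U(R)$ for some pair $(L,\psi)$ [Theorem~\ref{thm:pointed}(a), Proposition~\ref{prop:standard}(a)]. Theorem~\ref{thm:inverse} then gives $A^{K,\beta}(L,\psi)\sim R$.
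\end{proof}

\begin{remark}
The two lemmas also identify these module categories. For $B=A(L,\psi)$, they give
$\M^{K,\beta}(L,\psi)\cong{}_A\C_{U\Phi(B)}\simeq{}_A\C_B$,
with $\D$ acting by $\otimes_A$. So the description in \cite[Theorem~3.1]{OstrikIMRN} is a consequence of the proof.
\end{remark}


\appendix

\section{A direct proof of Theorem~\ref{thm:pointed}}

Both parts follow by computing the internal End of a simple object. Part~(a) is the usual stabilizer argument. Part~(b) recovers Natale's description of conjugacy through the adjoint action of $G$ on algebras \cite[Theorem~1.2]{Natale}.

\begin{proof}[Proof of Theorem~\ref{thm:pointed}]
(a) Let $M$ be a simple object of an indecomposable $\C$-module category $\M$, and put $E=\iEnd(M)$. Its component of degree $g$ is $E_g=\Hom_\M(\delta_g\otimes M,M)$. Since $\delta_g\otimes M$ is simple, $E_g$ is spanned by an isomorphism $a_g$ if $g$ lies in the subgroup $L=\{g:\delta_g\otimes M\cong M\}$, and is zero otherwise. Take $a_e=1$. The product of $E$ is induced by composition, so $a_ga_h=\psi(g,h)\,a_{gh}$ with $\psi(g,h)\neq0$. By \eqref{eq:assoc}, $(L,\psi)$ is a pair. Thus $E\cong A(L,\psi)$, and $\M\simeq\C_E$ by Proposition~\ref{prop:standard}(c).

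\smallskip

(b) Put $B=A(L,\psi)$ and $B'=A(L',\psi')$, and let $\{b_h\}_{h\in L'}$ be the basis of $B'$. For $x\in G$, the right $B'$-module $M_x=\delta_x\otimes B'$ is free on a generator $v$ of degree~$x$. Each nonzero homogeneous element generates $M_x$, so it is simple. Each simple $B'$-module is a quotient of some $M_x$, and hence is isomorphic to it.

A $\C$-module equivalence $\C_B\to\C_{B'}$ preserves internal Ends. It sends the simple module $B$, whose internal End is the algebra $B$, to some $M_x$. Conversely, $\iEnd(M_x)\sim B'$ for all $x$, by Lemma~\ref{lem:ALpsi} and Proposition~\ref{prop:standard}. So $B\sim B'$ if and only if $B\cong\iEnd(M_x)$ as algebras for some $x\in G$.

Now let $E=\iEnd(M_x)$. Then $M_x$ is an $(E,B')$-bimodule, and by freeness $a\mapsto av$ is a bijection $E_g\to(M_x)_{gx}$ for each $g\in G$. So $E$ has a basis $\{a_g\}_{g\in{}^xL'}$ determined by $a_{{}^xh}\,v=v\,b_h$. As in~(a), this basis identifies $E$ with $A({}^xL',\chi)$ for some~$\chi$. Take $h,k\in L'$, and write $f={}^xh$ and $g={}^xk$. By \eqref{eq:assoc},
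\begin{align*}
a_f(a_gv)&=\omega(f,g,x)\,(a_fa_g)v=\omega(f,g,x)\,\chi(f,g)\;v\,b_{hk},\\
a_f(v\,b_k)&=\omega(f,x,k)\,(v\,b_h)b_k=\omega(f,x,k)\,\omega(x,h,k)^{-1}\,\psi'(h,k)\;v\,b_{hk}.
\end{align*}
The left sides agree, so $\chi^x\,\Omega_x=\psi'$ on $L'$. A graded isomorphism can only rescale the basis vectors, so $B\cong E$ if and only if $L={}^xL'$ and $\psi\chi^{-1}$ is a coboundary. Since $(\psi\chi^{-1})^x=\psi'^{-1}\,\psi^x\,\Omega_x$, this is the condition of Definition~\ref{def:conj}.
\end{proof}


\begin{thebibliography}{99}

\bibitem{CKW}
A.~Carboni, S.~Kasangian, and R.~Walters.
An axiomatics for bicategories of modules.
{\em J. Pure Appl. Algebra}, 45:127--141, 1987.

\bibitem{CR}
N.~Carqueville and I.~Runkel.
Orbifold completion of defect bicategories.
{\em Quantum Topol.}, 7:203--279, 2016. arXiv:1210.6363.

\bibitem{EGNO}
P.~Etingof, S.~Gelaki, D.~Nikshych, and V.~Ostrik.
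{\em Tensor categories}.
Mathematical Surveys and Monographs 205. American Mathematical Society, 2015.

\bibitem{ENO}
P.~Etingof, D.~Nikshych, and V.~Ostrik.
On fusion categories.
{\em Ann. of Math. (2)}, 162:581--642, 2005.

\bibitem{FS}
J.~Fuchs and C.~Stigner.
On Frobenius algebras in rigid monoidal categories.
{\em Arab. J. Sci. Eng. Sect. C}, 33:175--191, 2008.

\bibitem{GSY}
T.~Gannon, A.~Schopieray, and H.~Yadav.
On Haagerup-Izumi fusion categories.
Preprint, 2026. arXiv:2609.25185.

\bibitem{KR}
L.~Kong and I.~Runkel.
Morita classes of algebras in modular tensor categories.
{\em Adv. Math.}, 219:1548--1576, 2008. arXiv:0708.1897.

\bibitem{MMPRTW}
Y.~Morales, M.~M\"uller, J.~Plavnik, A.~Ros Camacho, A.~Tabiri, and C.~Walton.
Algebraic structures in group-theoretical fusion categories.
{\em Algebr. Represent. Theory}, doi:10.1007/s10468-022-10186-7. arXiv:2001.03837.

\bibitem{Muger}
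M.~M\"uger.
From subfactors to categories and topology I. Frobenius algebras in and Morita equivalence of tensor categories.
{\em J. Pure Appl. Algebra}, 180:81--157, 2003.

\bibitem{Natale}
S.~Natale.
On the equivalence of module categories over a group-theoretical fusion category.
{\em SIGMA}, 13:Paper 042, 2017. arXiv:1608.04435.

\bibitem{OstrikIMRN}
V.~Ostrik.
Module categories over the Drinfeld double of a finite group.
{\em Int. Math. Res. Not.}, (27):1507--1520, 2003. arXiv:math/0202130.

\bibitem{OstrikTG}
V.~Ostrik.
Module categories, weak Hopf algebras and modular invariants.
{\em Transform. Groups}, 8:177--206, 2003. Cited with the numbering of arXiv:math/0111139.

\end{thebibliography}

\end{document}
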